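# A short proof that groups and rings definable in d-minimal structures are smooth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fornasiero proved that a group or ring definable in a d-minimal expansion of an ordered field has a unique definable $C^k$ manifold structure for which its operations are $C^k$. We give a one-page proof from the standard facts about definable sets. One explicitly defined chart is compatible with all its two-sided translates, a dimension count makes the atlas finite, and homogeneity does the rest. We also deduce the four other theorems announced in the introduction of his paper.

## 1. The theorem and its earlier proofs

Throughout, $K$ is a *d-minimal* expansion of an ordered field. That is, $K$ is definably complete, and every definable subset of $K$ is the union of an open set and finitely many discrete sets, their number being bounded in definable families. "Definable" allows parameters. Fix an integer $k\ge0$; *smooth* means $C^k$.

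An *embedded $d$-manifold* is a nonempty definable subset of some $K^n$ that is locally, after permuting coordinates, the graph of a smooth function on an open box in $K^d$. A *manifold* is a definable set covered by the images of finitely many definable injections from embedded $d$-manifolds, called *charts*, whose transition maps are smooth and have open domains. These are the finitary $C^k$-manifolds of [F1, Definition 3.1]. Two manifold structures are equal if the identity is a diffeomorphism between them.

A definable subset of $X$ is *small* if its dimension is less than $\dim X$, and *large* if its complement is small. "Almost every" means "outside a small set".

**Theorem A** (Fornasiero [F1, Theorems 1.2, 3.8 and 4.1]). *Let $G\subseteq K^n$ be a definable group of dimension $d$.*

1. *$G$ has a unique manifold structure $\tau$ for which multiplication and inversion are smooth. It is Hausdorff. Definable homomorphisms are smooth for these structures.*
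2. *There is a large $\tau$-open set $V\subseteq G$, definably diffeomorphic to an embedded manifold, such that $d+1$ left translates of $V$ cover $G$, as do $d+1$ right translates.*
3. *Every definable ring has a unique manifold structure for which the ring operations are smooth.*
4. *Some nonempty $\tau$-open subset of $G$ is open in the topology induced by $K^n$, and is an embedded manifold whose structure agrees with $\tau$. The set $V$ itself has these properties after $G$ is replaced by a definable group $G'$ with a definable isomorphism $G'\to G$ that is continuous for the ambient topologies.*

### Earlier proofs

Pillay [P] proved the o-minimal theorem by adapting Weil's group chunk construction. He chooses large open sets $V\subseteq G$ and $Y\subseteq V^2$ adapted simultaneously to inversion and multiplication. He then uses generic points to check continuity of the partial maps $x\mapsto axb$ and $(x,y)\mapsto axby$. Otero, Peterzil and Pillay [OPP] treated smoothness and rings. Wencel [Wen] axiomatized the construction. Acosta López and Hasson [AH] proved the theorem for 1-h-minimal fields, with a different proof of the covering by translates.

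Fornasiero reduces Theorem A to a class of "tame" sets. He then appeals to an inspection of Wencel's proof for $k=0$, and to its adaptation for higher $k$. Fujita [Fu] constructs $C^k$ structures on d-minimal groups that are already topological groups in the ambient topology.

The simplest argument I know in a related setting is Johnson's, for topologies on $p$-adic interpretable groups [J1, §5]; see [J2] for the theorem in visceral theories. He uses generic tuples in a saturated model to construct a left-invariant topology. He then shows that it is right-invariant, and finally that it is a group topology.

### What is new

The statements are known; the contribution is the proof. It uses Weil's *points of regularity* of a group action, together with their cancellation property [Wei] (see also [K]). Like Johnson's proof, it establishes invariance before considering the group operations.

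The new step is to apply Weil's device to the two-sided action of $G\times G$ on $G$, **with no topology on the acting group**. Only the dimension of that group is used. This has three effects.

- Existence requires one explicit set and one compatibility check, the identity $\gamma=\delta^{-1}(\delta\gamma)$. There is no group chunk and no checking of multiplication or inversion in charts.
- The atlas is invariant on both sides by construction, so there is no passage from left to right invariance.
- The argument takes place in $K$, for all $k$ alike. It needs no saturation, generic tuples, compactness or tameness hypothesis.

Section 3 contains the whole proof of Theorem A. Section 4 proves the other four theorems of [F1, §1] without the tools used there: Sard's lemma, the submersion theorem, uniqueness for differential equations, and type-definable components.

## 2. Background on definable sets

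We use three standard facts about d-minimal structures. None involves groups, and all are also taken as background in [F1]. They are proved in [F2], building on [D] and [M2]. For the forms below, see [Fu, §§2–3].

The dimension of a nonempty definable $X\subseteq K^n$ is the largest $d$ such that some coordinate projection of $X$ to $K^d$ has interior. We put $\dim\emptyset=-\infty$.

**Fact 1 (dimension).** Definable maps do not increase dimension, and $\dim(X\cup Y)=\max(\dim X,\dim Y)$. For definable $S\subseteq X\times Y$, each set $X_j=\{x:\dim S_x=j\}$ is definable, and the part of $S$ above it has dimension $\dim X_j+j$. Dimension is local: a nonempty definable $X$ has a point all of whose definable neighbourhoods in $X$ have dimension $\dim X$.

**Fact 2 (partition).** A definable set $X$ of dimension $d\ge0$ is the disjoint union of a small set and embedded $d$-manifolds $M_1,\dots,M_r$, with $M_1$ open in $X$.

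**Fact 3 (generic smoothness).** A definable map from an open box to $K^m$ is smooth on some open sub-box.

By Fact 1, a definable $S\subseteq X\times Y$ is small exactly when $S_x$ is small in $Y$ for almost every $x$. Hence **two quantifiers "for almost every" may be interchanged**.

A *coordinate box* in a $d$-manifold is an open subset definably diffeomorphic to an open box in $K^d$. A partial map is *smooth near $x$* if it is defined and smooth on a neighbourhood of $x$. This is a first-order condition, uniformly in definable families of maps.

**Lemma 1.** *Let $M$ and $N$ be manifolds.*

*(a) A definable subset of $M$ is small exactly when it has empty interior. The interior of a large set is large.*

*(b) A definable map $f$ from a large subset of $M$ to $N$ is smooth near almost every point of $M$.*

*Proof.* (a) In a coordinate box, the first assertion is the definition of dimension. It passes to $M$ because dimension is local and the atlas is finite. The second assertion follows because $X\setminus\operatorname{int}X$ has empty interior.

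(b) By (a), it suffices to find in each coordinate box $B$ a point near which $f$ is smooth. The preimage of one of the finitely many charts of $N$ meets $B$ in a set that is not small, and so contains a box. There $f$ is a map into an embedded manifold in some $K^m$, and Fact 3 applies. ∎

## 3. Proof of Theorem A

Take $M_1,\dots,M_r\subseteq G$ from Fact 2. Give their union $U$ the manifold structure of a disjoint union. Then $U$ is large in $G$, and is diffeomorphic to the embedded manifold $\bigcup_i M_i\times\{i\}$.

**Step 1: an invariant atlas.** Let $\Gamma=G\times G$ act on the set $G$ by $(a,b)x=axb^{-1}$. Regard each $\gamma\in\Gamma$ as a partial map from $U$ to $U$, with large domain $U\cap\gamma^{-1}U$. Call $\gamma$ *regular at $x$* if $\gamma$ is smooth near $x$ and $\gamma^{-1}$ is smooth near $\gamma x$.

Definable bijections preserve small sets. So, by Lemma 1(b), every $\gamma$ is regular at almost every $x$. Interchanging quantifiers and using Lemma 1(a), we see that
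$$V=\operatorname{int}_U\{x\in U:\ \text{almost every }\gamma\in\Gamma\text{ is regular at }x\}$$
is large.

Now let $\gamma\in\Gamma$ be arbitrary, and suppose that $x$ and $\gamma x$ both lie in $V$. For almost every $\delta\in\Gamma$, the element $\delta\gamma$ is regular at $x$ and $\delta$ is regular at $\gamma x$. For any such $\delta$, the factorization
$$\gamma=\delta^{-1}\circ(\delta\gamma)$$
shows that $\gamma$ is smooth near $x$.

Thus $V\cap\gamma^{-1}V$ is open in $V$, and $\gamma$ is smooth on it. This says that the injections $\gamma|_V\colon V\to G$, for $\gamma\in\Gamma$, are pairwise compatible charts. They cover $G$. The group $\Gamma$ permutes them, and so acts by diffeomorphisms.

**Step 2: finitely many charts suffice.** Put $Z=G\setminus V$. If $g_0V\cup\dots\cup g_dV$ misses a point $x$, then
$$(g_0,\dots,g_d)=(xz_0^{-1},\dots,xz_d^{-1})\quad\text{for some }z_0,\dots,z_d\in Z.$$
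Such tuples therefore form a set of dimension at most
$$\dim(G\times Z^{d+1})\le d+(d+1)(d-1)<d(d+1)=\dim G^{d+1}.$$
Any other tuple gives $d+1$ left translates that cover $G$. Right translates are treated symmetrically. So the atlas of Step 1 defines a manifold structure $\tau$, and (2) holds.

**Step 3: the group operations.** By Lemma 1(b), the map $q(x,y)=xy^{-1}$ is smooth near some point of $G\times G$. Translations on both sides are diffeomorphisms, and
$$q(ax,by)=a\,q(x,y)\,b^{-1}.$$
Hence $q$ is smooth everywhere. So are $y^{-1}=q(e,y)$ and $xy=q(x,y^{-1})$. Points are closed in every chart, so the diagonal $q^{-1}(e)$ is closed and $G$ is Hausdorff.

**Step 4: homomorphisms and uniqueness.** Let $\varphi$ be a definable homomorphism between groups carrying any manifold structures with smooth left translations. It is smooth near one point by Lemma 1(b). It is then smooth everywhere, since $\varphi(ax)=\varphi(a)\varphi(x)$. Applying this to the identity map in both directions gives uniqueness. This proves (1).

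**Step 5: rings.** Give a definable ring the structure of its additive group, which by (1) is the only candidate. The maps $x\mapsto xb$ and $y\mapsto ay$ are additive homomorphisms, hence smooth. Multiplication is smooth near one point by Lemma 1(b). The identity
$$(x+a)(y+b)=xy+xb+ay+ab$$
makes it smooth everywhere. This proves (3).

**Step 6: the ambient topology.** The set $V\cap M_1$ is nonempty because $V$ is large, and it satisfies the first assertion of (4). For the second, put
$$G'=\bigl((G\setminus U)\times\{0\}\bigr)\cup\bigcup_{i=1}^r\bigl(M_i\times\{i\}\bigr)\subseteq K^{n+1}.$$
Transport the operations along the projection $G'\to G$, which is a continuous bijection. The copy of $U$ is an embedded manifold open in $G'$, and hence so is the copy of $V$. ∎

**Remarks.** The further details recorded in [F1, Proposition 3.6 and Theorem 4.1] also follow.

- If $G$ is tame in the sense of [F1], the interior of each $M_i$ in $G$ is large in $M_i$. Using these interiors makes $U$ an embedded manifold open in $G$, so one can take $G'=G$.
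- If $G$ is definable over $A$, the $M_i$ can be taken definable over $A$, because $K$ has definable Skolem functions [F2]. Then $V$ is definable over $A$.
- For a skew field $F$, Step 3 applies to the open submanifold $F^\times$, so its structure is that of the multiplicative group. By Step 2, some $d+1$ multiplicative translates of $V\setminus\{0\}$ cover it.

## 4. The other four theorems

Topological terms now refer to $\tau$, whose topology does not depend on $k$, by uniqueness. A definable set is *definably connected* if it has no proper nonempty definable clopen subset.

**Theorem B** ([F1, Theorems 1.3–1.6]).

1. *A definably connected abelian definable group is divisible.*
2. *A definable ring of positive dimension without zero divisors is a skew field. It is definably isomorphic to $K$, to $K(\sqrt{-1})$, or to the quaternions over $K$.*
3. *A definable ring $F$ with $1$ is a direct sum of definable rings $D\oplus F^0$. Here $D$ is discrete, and $F^0$, the definably connected component of $0$, is a definable $K$-algebra.*
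4. *Let $G$ be a definably connected, centreless definable group whose definable normal abelian subgroups are all discrete. Then $G$ is definably isomorphic to a semialgebraic linear group.*

The o-minimal versions of (2) and (4) are due to [OPP] and [PPS], and we use the linear representations from those papers. For o-minimal rings, see also [C].

Take $k=3$. We use definable choice [F2] and the following consequences of definable completeness [M1]: $K$ is real closed, boxes are definably connected, and definable functions satisfy the mean value theorem.

Write $TG$ for the tangent space at the identity, and $d\varphi$ for the differential of a homomorphism there. At $(e,e)$, multiplication has differential $(v,w)\mapsto v+w$, and $q$ has differential $(v,w)\mapsto v-w$. By Lemma 1(a), a definable subgroup of full dimension is open, and hence clopen.

**Lemma 2.** *Let $\varphi,\psi\colon G\to H$ be definable homomorphisms.*

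*(a) The inclusion of a definable subgroup is injective on tangent spaces. Moreover, $\operatorname{rank}d\varphi=\dim\varphi(G)$ and $\ker d\varphi=T(\ker\varphi)$.*

*(b) If $d\varphi=d\psi$, then $\varphi=\psi$ on every coordinate box containing $e$.*

*Proof.* (a) Put $r=\dim\varphi(G)$. By Fact 2, applied in a chart of $H$, the set $\varphi(G)$ contains an embedded $r$-manifold $M$. Choose a definable $s\colon M\to G$ such that $\varphi\circ s$ is the inclusion of $M$. As $s$ is smooth near some point, the chain rule shows that $\varphi$ has rank at least $r$ somewhere. By translation, $\operatorname{rank}d\varphi\ge r$.

Applied to the inclusion of a subgroup, this inequality gives the first assertion. So $\ker d\varphi$ contains $T(\ker\varphi)$, which has dimension $\dim G-r$ by Fact 1. Both equalities follow.

(b) The map $f(x)=\varphi(x)\psi(x)^{-1}$ has differential zero at $e$. Since $f(gx)=\varphi(g)f(x)\psi(g)^{-1}$, its differential vanishes everywhere. So $f$ is locally constant, and therefore constant on coordinate boxes. ∎

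**Lemma 3.** *Every definable subgroup $S$ of $(K^m,+)$ is a linear subspace.*

*Proof.* For $v\in S$, the set $P=\{t\in K:tv\in S\}$ is a definable subgroup of $K$ containing $1$. Since $P+1=P$, definable completeness shows that $P$ is unbounded in both directions. It also meets every interval $(x-1,x]$: take an element of $P\cap(-\infty,x]$ at distance less than $1$ from the supremum of that set.

Consequently the quotients $p/p'$, with $p,p'\in P$ and $p'>0$, are dense in $K$. A finite union of discrete sets is nowhere dense, so by d-minimality the set of these quotients has interior. Fact 1 now gives $\dim P=1$. Thus $P$ is clopen, and $P=K$. ∎

### Proof of B(1)

For $m\ge1$, the homomorphism $x\mapsto mx$ has differential $m\cdot\mathrm{id}$. By Lemma 2(a), its image has full dimension. The image is therefore clopen, and so is the whole group. ∎

### Proof of B(2)

For any definable ring $F$ of dimension $d$, define $\mu,\nu\colon F\to\operatorname{End}(TF)\cong M_d(K)$ by
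$$\mu(a)=d(x\mapsto ax),\qquad \nu(a)=d(x\mapsto xa).$$
By the chain rule, $\mu$ is a definable ring homomorphism and $\nu$ is a definable anti-homomorphism. By Lemma 3, $\mu(F)$ is a $K$-algebra.

Suppose that $d\ge1$ and that $F$ has no zero divisors. For $a\neq0$ the map $x\mapsto ax$ is injective, so $\mu(a)$ is invertible by Lemma 2(a). In particular $\mu$ is injective. By the Cayley–Hamilton theorem, $\mu(F)$ contains the identity matrix and $\mu(a)^{-1}$.

Thus $\mu(F)$ is a finite-dimensional division algebra over the real closed field $K$. By Frobenius' theorem it is isomorphic to one of the three listed algebras. The isomorphism is $K$-linear, hence definable. ∎

### Proof of B(3)

The kernels of $\mu$ and $\nu$ are two-sided ideals. Hence so is the definable set
$$J=\{x\in F:\ (\ker\mu)\,x=0\ \text{ and }\ x\,(\ker\nu)=0\}.$$
By Lemma 2(b), $J$ contains every coordinate box around $0$. So $J$ is open and $TJ=TF$. Lemma 2(a), applied to the additive homomorphisms $\mu$ and $\mu|_J$, gives $\dim\mu(J)=\dim\mu(F)$. Both images are linear subspaces by Lemma 3, so $\mu(J)=\mu(F)$. Likewise $\nu(J)=\nu(F)$.

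Choose $u,u'\in J$ with $1-u\in\ker\mu$ and $1-u'\in\ker\nu$. Then $ux=x=xu'$ for all $x\in J$, so $u=uu'=u'$ is an identity element for $J$. It is central in $F$, because $ur=uru=ru$ for all $r\in F$. Therefore
$$F=D\oplus J\quad\text{as rings, where }D=(1-u)F.$$
Since $J$ is open, $D$ is discrete.

If $x\in J\cap\ker\mu$, then $x=xu=0$. So $\mu$ maps $J$ isomorphically onto the $K$-algebra $\mu(F)$. The inverse map into $F$ is continuous by Theorem A(1), so $J$ is definably connected. Being also clopen, it is $F^0$. ∎

### Proof of B(4)

Put $\mathfrak g=TG$, and define
$$\operatorname{Ad}(g)=d(x\mapsto gxg^{-1}),\qquad [v,w]=(d\operatorname{Ad})(v)\,w.$$
The usual calculation shows that $\mathfrak g$ is a Lie algebra on which $G$ acts by automorphisms. In coordinates centred at $e$, we have $xy=x+y+b(x,y)$ to second order, with $b$ bilinear, and so $[v,w]=b(v,w)-b(w,v)$. Differentiating $\operatorname{Ad}(ghg^{-1})=\operatorname{Ad}(g)\operatorname{Ad}(h)\operatorname{Ad}(g)^{-1}$ in $h$ shows that $\operatorname{Ad}(g)$ preserves the bracket. Differentiating that statement in $g$ gives the Jacobi identity.

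*The map $\operatorname{Ad}$ is injective.* If $\operatorname{Ad}(g)=\mathrm{id}$, the centralizer of $g$ is open by Lemma 2(b). It is therefore all of $G$, and $g=e$.

*The algebra $\mathfrak g$ is semisimple.* For a subspace $\mathfrak a$, write $\mathfrak a'=\{v:[v,\mathfrak a]=0\}$. Suppose that the solvable radical of $\mathfrak g$ is nonzero, and let $\mathfrak a$ be the last nonzero term of its derived series. Then $\mathfrak a$ is abelian and $G$-invariant. So $\mathfrak a'$ is $G$-invariant, and $\mathfrak a\subseteq\mathfrak a''\subseteq\mathfrak a'$.

Let $N$ be the kernel of the representation $G\to\operatorname{GL}(\mathfrak a')$. By Lemma 2(a), $TN=\mathfrak a''$. Thus $\dim N>0$, and $N$ acts trivially on $TN$. By Lemma 2(b), the centre of $N$ contains a coordinate box of $N$. This centre is a definable normal abelian subgroup of $G$ of positive dimension. It is therefore not discrete, contrary to the hypothesis.

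*The image is semialgebraic.* Let $L=\operatorname{Aut}(\mathfrak g)$. This linear algebraic group is an embedded manifold, so by uniqueness its topology $\tau$ is the ambient one. Differentiating $\alpha[v,w]=[\alpha v,\alpha w]$ shows that $TL$ consists of derivations. All derivations of a semisimple Lie algebra in characteristic $0$ are inner. Hence
$$\dim L\le\dim\mathfrak g=\dim\operatorname{Ad}(G).$$
So $\operatorname{Ad}(G)$ is clopen in $L$. As a continuous image of $G$, it is definably connected.

The semialgebraic component $L^0$ of the identity is clopen in $L$ and semialgebraically path-connected [BCR, §§2.4–2.5]. It is therefore definably connected in $K$. Two definably connected clopen sets that meet are equal, so $\operatorname{Ad}(G)=L^0$. ∎
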